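\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\partial}
\newcommand{\x}{\times}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Concordance is not generated in bounded genus]
{Concordance of two dimensional knots is not generated in bounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $g$ there is a knotted $2$--sphere in $4$--space which cannot be turned into the unknot by any finite sequence of concordances of genus at most $g$. We also find a $2$--knot that bounds no $3$--ball whose cross-sections all have total genus at most one.
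\end{abstract}

\maketitle

\section{Introduction}

Michel Kervaire proved in 1965 that every smooth $2$--knot is concordant to the unknot \cite{Ke}. For links of $2$--spheres, Bartels and Teichner constructed a concordance with self-intersections \cite{BT}, and Ionin, Ivanov, Kuzminskiy and Mikhailov recently constructed an embedded one \cite{IIKM}. It remains to understand how complicated these concordances have to be. If self-intersections are allowed, all critical points of the height function can be removed \cite{BT}, \cite{BPT}. For embedded concordances, Paul Melvin proposed in 1977 to measure the complexity by the genus of the level surfaces \cite{Me}.

Let $C\cong S^2\x I$ be a smooth concordance in $S^4\x I$ on which the height function is Morse, with distinct critical values. The \emph{total genus} of a regular level of $C$ is the sum of the genera of its components. We call a critical point of index $1$ a \emph{tube} if it raises the total genus, and we define the \emph{genus} of $C$ to be the number of tubes. If there are $n_i$ critical points of index $i$, the genus is $n_1-n_0=n_2-n_3$. When the critical points are ordered by index, it is the genus of the middle level, which is a Heegaard surface of $C$. Two $2$--knots are \emph{$g$--equivalent} if they are joined by a finite sequence of concordances of genus $\le g$. There is no bound on the length of the sequence, nor on the number of births and deaths.

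\begin{thm}\label{main}
For every $g$ there are infinitely many $g$--equivalence classes of $2$--knots.
\end{thm}

For $g=0$ the relation is Melvin's \emph{$0$--concordance}. He showed that it preserves the Gluck twist and asked whether it is trivial, see \cite[Problem 1.105]{Ki}. This was answered some forty years later by Sunukjian \cite{Su}, Dai and Miller \cite{DM} and Joseph \cite{Jo}, using Rokhlin's invariant, correction terms and Alexander ideals. All three arguments factor a $0$--concordance into two ribbon concordances. In positive genus there are upper bounds for twist spun knots \cite{Is}, but to our knowledge there was no obstruction at all. For classical knots, an analogue of Theorem~\ref{main} which counts local extrema follows from knot Floer homology \cite{JMZ}.

We prove a stronger statement, in which the intermediate stages may be links. Call a regular level \emph{spherical} if it is a union of $2$--spheres. A concordance has \emph{span} $\le g$ if it can be cut along spherical levels into pieces that contain at most $g$ tubes each.

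\begin{thm}\label{span}
For every $g$ there is a roll spun knot $K_g\subset S^4$ which has no concordance to the unknot of span $\le g$.
\end{thm}

If all levels have total genus $\le 1$, then there is a spherical level between any two tubes. This gives:

\begin{cor}
Every concordance from $K_1$ to the unknot has a level of total genus at least two.
\end{cor}

Melvin calls $C$ an \emph{$n$--concordance} if each \emph{component} of each level has genus $\le n$. We do not decide whether every $2$--knot is $1$--concordant to the unknot in this sense. The corollary shows that a positive answer would need several tori in the same level. Remark~\ref{limit} explains where our method stops.

We now outline the proof. Follow a concordance upwards, and watch the kernel $U$ of the map from the rational Alexander module of the knot to that of the exterior built so far. Three independent facts are used.
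\begin{itemize}
\item From one spherical level to the next, $U$ gains at most one generator per tube (Section~\ref{sec:morse}).
\item There is a group $G_g$ such that, for any knot group mapping onto it, the image of $U$ in the Alexander module of $G_g$ is zero or needs more than $g$ generators (Section~\ref{sec:rigid}).
\item The group of $K_g$ maps onto $G_g$ in two ways, and at the end of any concordance to the unknot one of the two images of $U$ is nonzero (Section~\ref{sec:roll}).
\end{itemize}
The second fact is the heart of the matter. It cannot be seen in the Alexander module, which has plenty of cyclic submodules. We extend triangular representations over the exterior, using the vanishing of $H_2$ as in the theorems of Stallings \cite{St} and Dwyer \cite{Dw}. The matrix entries have denominators of the form $(\text{product of eigenvalues})-(\text{eigenvalue})$, like the small divisors in a linearization problem. For a suitable large prime $p$, an element of $U$ must have a $p$--integral corner entry, while the relations of $G_g$ put $p$ into its denominator. The closest earlier idea known to us is the ribbon obstruction of Park and Powell \cite{PP}, which uses triple linking numbers of curves on a Seifert surface. In our setting the exterior has an unknown Alexander polynomial, so the prime and the size of the matrices are chosen after the concordance is given.

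\section{Triangular representations}\label{sec:tri}

We write $[a,b]=aba^{-1}b^{-1}$, and $\pi'$ for the commutator subgroup of $\pi$. A finite connected complex $Z$ with a based loop $x$ is \emph{admissible} if $H_1Z\cong\Z$ is generated by $x$ and $H_2Z=0$. Examples are exteriors of $2$--knots and of their concordances, with $x$ a meridian. Let $\wt Z$ be the infinite cyclic cover, with deck transformation $t$ given by $x$, and put $A(Z):=H_1(\wt Z;\Q)$.

By Milnor's exact sequence \cite{Mi}, $t-1$ is surjective on the finitely generated $\Z[t^{\pm1}]$--modules $H_1\wt Z$ and $H_2\wt Z$. By Nakayama's lemma both are killed by some $\Delta\in\Z[t]$ with $\Delta(1)=1$ and $\Delta(0)\ne0$. We call such a polynomial an \emph{annihilator} of $Z$. In particular $A(Z)$ is finite dimensional.

\begin{lem}\label{lift}
Let $E\to Q$ be a surjection of groups with abelian kernel $M$, and let $\varphi\colon\pi_1Z\to Q$ be a homomorphism. Suppose that $\pi_1Z$ acts on $M$ through $\gen t$, and that an annihilator $\Delta$ of $Z$ acts invertibly on $M$. Then every lift of $\varphi(x)$ extends to a unique lift of $\varphi$.
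\end{lem}

\begin{proof}
The obstructions to existence and uniqueness lie in $H^i(Z,S^1;M)$ for $i=2,1$, where $S^1$ is the loop $x$. By the universal coefficient spectral sequence, these groups are built from subquotients of $\operatorname{Ext}^*_{\Z[t^{\pm1}]}(H_j\wt Z,M)$ with $j=1,2$. On these Ext groups $\Delta$ is both zero and invertible.
\end{proof}

A \emph{word} is a sequence $\sigma=(\sigma_1,\dots,\sigma_N)$ of nonzero rational numbers. A \emph{subword} consists of consecutive letters, and its \emph{weight} is their product. Let $\cU$ be the group of upper unitriangular rational matrices of size $N+1$, and let $E_{k,l}$ be the matrix units. Let $t$ act on $\cU$ by multiplying the entry $(k,l)$ by $\sigma_k\cdots\sigma_{l-1}$. The entry $(1,N+1)$ is the \emph{corner}.

A \emph{$\sigma$--representation} of an admissible complex $X$ is a homomorphism
\[
\rho\colon\pi_1X\to\cU\rtimes\gen t\quad\text{with}\quad\rho(x)=t .
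\]
Its entry $(k,k+1)$, restricted to $(\pi_1X)'$, defines a functional $v_k\colon A(X)\to\Q$ \emph{of weight $\sigma_k$}, which means $v_k\circ t=\sigma_kv_k$. We call $v_1,\dots,v_N$ the \emph{superdiagonal} of $\rho$.

Now fix a map $X\to Z$ of admissible complexes which preserves $x$, and a common annihilator $\Delta$. Let $U:=\Ker(A(X)\to A(Z))$. Fix also a finite set $\cE$ of nonzero functionals on $A(X)$, each of which has a rational weight and vanishes on $U$.

\begin{lem}[Extension]\label{ext}
There is a number $p_0$ with the following property. Let $\rho$ be a $\sigma$--representation of $X$ with superdiagonal in $\cE$, and suppose that no subword of length $\ge2$ has a root of $\Delta$ as its weight.
\begin{itemize}
\item[\rm(i)] The restriction of $\rho$ to $(\pi_1X)'$ factors through a homomorphism $\wt\rho\colon(\pi_1Z)'\to\cU$.
\item[\rm(ii)] Let $p>p_0$ be a prime such that $\Delta$ takes $p$--adic unit values on the weights of all subwords of length $2,\dots,N-1$. Then all entries of $\wt\rho$, except possibly the corner, lie in $\Z_{(p)}$.
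\end{itemize}
\end{lem}

\begin{proof}
For a weight $\nu$ of an element of $\cE$, let $M_\nu$ be the generalized $\nu$--eigenspace of $t$ in $A(Z)$. It is canonically a direct summand. Let $M^X_\nu\subset M_\nu$ be the image of $A(X)$. A functional $v\in\cE$ of weight $\nu$ descends to $M_\nu^X$. We choose once and for all a linear extension $\wt v\colon M_\nu\to\Q$, which need not be equivariant.

As $t-\nu$ is nilpotent on $M_\nu$, the image of $H_1\wt Z$ in $M_\nu$ is finitely generated over $\Z[\nu^{\pm1}]$. So we can choose $p_0$ such that for $p>p_0$ this image spans a $t$--invariant $\Z_{(p)}$--lattice $L_\nu$, and $\wt v(L_\nu)\subset\Z_{(p)}$ for all $v\in\cE$ of weight $\nu$.

Given $\sigma$, form the nilpotent algebra
\[
\cA=\bigoplus_{1\le k<l\le N+1}\cA_{k,l},\qquad
\cA_{k,l}=M_{\sigma_k}\otimes\dots\otimes M_{\sigma_{l-1}} .
\]
The product $\cA_{k,l}\otimes\cA_{l,m}\to\cA_{k,m}$ is concatenation, and all other products vanish. The diagonal action of $t$ on $\cA_{k,l}$ is a unipotent map times the weight $\sigma_k\cdots\sigma_{l-1}$. Hence $\Delta(t)$ is invertible on $\cA_{k,l}$ for $l-k\ge2$.

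The projections $A(Z)\to M_{\sigma_k}$ give a homomorphism $\pi_1Z\to(1+\cA/\cA^2)\rtimes\gen t$ with $x\mapsto t$. Applying Lemma~\ref{lift} along the filtration by $l-k$, we get a unique lift
\[
\rho_Z\colon\pi_1Z\to(1+\cA)\rtimes\gen t\quad\text{with}\quad x\mapsto t .
\]
The functionals $\wt v_k\otimes\dots\otimes\wt v_{l-1}$ define an algebra map from $\cA$ to the strictly upper triangular matrices. Let $\wt\rho$ be its composition with $\rho_Z$ on $(\pi_1Z)'$.

Let $\cA^X\subset\cA$ be the subalgebra built from the $M^X_\nu$. The same construction gives a homomorphism $\pi_1X\to(1+\cA^X)\rtimes\gen t$, and by uniqueness it is the restriction of $\rho_Z$. On $\cA^X$ the map to matrices is equivariant. So we obtain a $\sigma$--representation of $X$ with the same superdiagonal as $\rho$. By uniqueness again it equals $\rho$, which proves (i).

Under the hypothesis of (ii), the construction of $\rho_Z$ can be carried out with the lattices $L_\nu$ in place of the $M_\nu$, modulo $\cA_{1,N+1}$. By uniqueness it gives the same result, and (ii) follows.
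\end{proof}

\section{Resonant words}\label{sec:words}

The letters of our words will come from the set
\[
S:=\left\{\tfrac{14}{13},\ \tfrac{13}{14},\ \tfrac{18}{17},\ \tfrac{17}{18},\ \tfrac{62}{61},\ \tfrac{61}{62}\right\}.
\]
It consists of three multiplicatively independent numbers and their inverses. In this section $\Delta\in\Z[t]$ is any polynomial with $\Delta(1)=1$ and $\Delta(0)\ne0$.

\begin{lem}\label{noroot}
Let $\lambda,\tau\in S$ with $\tau\ne\lambda^{\pm1}$. Then $\lambda^j$ for $|j|\ge2$, and $\lambda^j\tau$ for $j\ge1$, are not roots of $\Delta$.
\end{lem}

\begin{proof}
If a reduced fraction $c/d$ is a root, then $dt-c$ divides $\Delta$, so $c-d=\pm1$. This condition is invariant under inversion, so we may assume $\lambda=(m+1)/m$. It clearly fails for $\lambda^j$ with $|j|\ge2$.

Let $\tau^{\pm1}=(m'+1)/m'$. The reduced denominator of $\lambda^j\tau$ is divisible by $m$. The reduced numerator is $(m+1)^j(m'+1)$ or $(m+1)^jm'/2$. So the condition would force $m'\equiv0$ or $m'\equiv\pm2$ modulo $m$. This is false for distinct $m,m'\in\{13,17,61\}$.
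\end{proof}

We need a word whose weight is congruent to $\lambda^{-1}$ modulo $p$, while its proper subwords avoid all roots of $\Delta$. The primes are selected by a standard argument from Kummer theory, compare \cite{CS}.

\begin{lem}\label{word}
Let $\lambda\in S$. For infinitely many primes $p$ there is a word $\sigma$ with letters in $S$, of some length $N$, such that
\begin{itemize}
\item[\rm(i)] the last two letters are $\lambda$, and of any two adjacent letters at least one is $\lambda$;
\item[\rm(ii)] the weight of $\sigma$ is $\lambda^{n-1}$, where $n\ge3$ is the order of $\lambda$ modulo $p$;
\item[\rm(iii)] $\Delta$ takes $p$--adic unit values on the weights of all subwords of length $2,\dots,N-1$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\alpha,\beta\in S$ such that $\lambda,\alpha,\beta$ are independent. For $\tau=\alpha^i\beta^j$ put $|\tau|=\max(|i|,|j|)$. Let $\K$ be a splitting field of $\Delta$, and let $B\subset\K^\x$ be generated by $\lambda,\alpha,\beta$ and the roots of $\Delta$. Let $B_0\subset B$ be the subgroup of elements having a positive power in $\gen\lambda$. It is finitely generated, so there is one $b\ge1$ with $\gamma^b\in\gen\lambda$ for all $\gamma\in B_0$.

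For a root $\xi$ there is at most one $\tau_\xi\in\gen{\alpha,\beta}$ with $\xi/\tau_\xi\in B_0$. If it exists, write $(\xi/\tau_\xi)^b=\lambda^{a_\xi}$. Fix an integer $R\ge2b$ with $R>2b|\tau_\xi|$ for all such $\xi$, and let
\[
\Phi:=\{\xi/\tau \mid \Delta(\xi)=0,\ \tau\in\gen{\alpha,\beta},\ |\tau|\le R\}\setminus B_0 .
\]

\emph{The primes.} The group $B/B_0$ is free abelian and $\Phi$ is finite. So there is a homomorphism $\chi\colon B\to\Z$ which vanishes on $B_0$ and at no point of $\Phi$. Let $q$ be a large prime which divides no element of $\chi(\Phi)$. The elements of $\K^\x$ with a positive power in $B$ form a finitely generated group, and we take $q$ prime to the index of $B$ in it. Since $[\K(\zeta_q):\K]$ is prime to $q$, the group $B/B^q$ then injects into $\K(\zeta_q)^\x$ modulo $q$th powers.

By Kummer theory and Chebotarev's theorem, there are infinitely many primes $\fp$ of $\K(\zeta_q)$ such that $\gamma\in B$ is a $q$th power modulo $\fp$ if and only if $q$ divides $\chi(\gamma)$. For these primes no element of $\Phi$ is congruent to a power of $\lambda$. Let $p$ be the rational prime below $\fp$. We take $p$ large, so that $b$, the leading coefficient of $\Delta$ and all elements of $B$ are units at $\fp$. The order $n$ of $\lambda$ modulo $p$ tends to infinity with $p$.

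\emph{The word.} Write down $n-1$ letters $\lambda$, and divide them into $4R+1$ runs whose lengths differ by at most one. For large $n$ the runs are long, and have length at most $n/4R$. Into the $4R$ gaps insert, one at a time and in this order, $R$ letters $\alpha$, $R$ letters $\beta$, $R$ letters $\alpha^{-1}$ and $R$ letters $\beta^{-1}$. The inserted letters walk once around a square of side $R$ in $\gen{\alpha,\beta}\cong\Z^2$. Properties (i) and (ii) are clear.

Suppose that a subword violates (iii). Let it contain $j$ letters $\lambda$, and let $\tau$ be the product of its other letters. Then $\lambda^j\tau\equiv\xi$ modulo $\fp$ for some root $\xi$. As $|\tau|\le R$, the choice of $\fp$ gives $\tau=\tau_\xi$. Hence $\lambda^{jb}\equiv\lambda^{a_\xi}$, and for large $n$
\[
jb=a_\xi+cn\quad\text{with}\quad 0\le c\le b .
\]

If $0<c<b$, then $j$ and $n-1-j$ are both at least $n/2b$. So at least $2R/b-2\ge R/b$ inserted letters lie inside the subword, and at least as many lie outside. The endpoints of the corresponding path on the square satisfy $|\tau|\ge R/2b>|\tau_\xi|$, a contradiction.

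If $c=0$ or $c=b$, put $j'=a_\xi/b$. This integer equals $j$ or $j-n$ respectively, and it is bounded independently of $p$. The number $\xi/(\lambda^{j'}\tau)$ is a $b$th root of unity congruent to $1$, so $\xi=\lambda^{j'}\tau$. For $c=0$ the subword is too short to contain two inserted letters, and it has length $\ge2$. For $c=b$ it contains all inserted letters and is proper, so $\tau=1$ and $j'\le-2$. Both cases contradict Lemma~\ref{noroot}.
\end{proof}

\section{A rigid group}\label{sec:rigid}

Fix $g$ and put $r:=2g+1$. Let $\cO=\Z[2^{1/r}]$, with a $\Z$--basis $e_1,\dots,e_r$ and structure constants $e_se_l=\sum_j\gamma_{sl}^je_j$. We write elements of the field $\cO\otimes\Q=\Q^r$ as $u=\sum u^se_s$, and put $\gen{u,w}=\sum u^sw^s$.

A \emph{family} is a triple $\phi=(i,c/d,h)\in\Z/3\x S\x\Z/7$, with $c/d$ reduced. We call $i$ its \emph{type} and $c/d$ its \emph{weight}, and we set
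\[
\phi':=(i+1,d/c,h),\qquad \phi'':=(i+1,d/c,h+1).
\]
The group $G=G_g$ has a generator $x$, and generators $a_{\phi,1},\dots,a_{\phi,r}$ for each family $\phi$. Abbreviate $\bar a:=[x,a]$. For each $\phi=(i,c/d,h)$ and each $j$ there is a relation
\begin{equation}\label{rel}
x\,a_{\phi,j}^{\,d}\,x^{-1}=a_{\phi,j}^{\,c}\prod_{s,l}\Big([\bar a_{\phi',s},\bar a_{\phi'',l}]\prod_{\psi}[\bar a_{\psi,s},a_{\phi,l}]\Big)^{\gamma^j_{sl}} .
\end{equation}
Here $\psi$ runs over all families of type $i+1$, and the products are taken in any fixed order.

Killing $x$ leaves the relations $a^d=a^c$ with $c-d=\pm1$. So $x$ normally generates $G$, and $H_1G\cong\Z$. The commutators in \eqref{rel} lie in $G''$. Therefore the $\Z[t^{\pm1}]$--module $H_1(G')$ is presented by the generators $a_{\phi,j}$ and the relations $(dt-c)a_{\phi,j}=0$. It is the direct sum of one copy of $\Z[1/cd]^r$ for each family. We put
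\[
V:=H_1(G';\Q)=\bigoplus_\phi V_\phi,\qquad V_\phi=\Q^r ,
\]
and write $w_\phi$ for the components of $w\in V$. On $V_\phi$ the action of $t$ is multiplication by the weight of $\phi$.

The next lemma produces many representations of $G$. Fix a family $\phi=(i,c/d,h)$ and put $\lambda=d/c$. Let $\sigma$ be a word in $S$ which satisfies Lemma~\ref{word}(i). Write $\pi_k:=\sigma_k\cdots\sigma_N$, and assume $d\pi_k\ne c$ for $k<N$. To each position $k$ we assign a family $\psi_k=(i+1,\sigma_k,h_k)$ as follows:
\begin{itemize}
\item $\psi_{N-1}=\phi'$ and $\psi_N=\phi''$;
\item $h_k=h$ if $\sigma_k\ne\lambda$;
\item at the remaining positions, $h_k=h+3$ for even $k$ and $h_k=h+5$ for odd $k$.
\end{itemize}
Adjacent positions then have different families. Moreover $\phi$ is the only family $\omega$ for which both $\omega'$ and $\omega''$ occur among the $\psi_k$.

\begin{lem}\label{rep}
Given $u_1,\dots,u_N\in\cO$, define $y_1,\dots,y_{N-1}\in\cO\otimes\Q$ by
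\begin{align*}
(d\pi_{N-1}-c)\,y_{N-1}&=(\lambda-1)^2u_{N-1}u_N,\\
(d\pi_k-c)\,y_k&=(\sigma_k-1)\,u_ky_{k+1}\qquad(k\le N-2).
\end{align*}
Then there is a homomorphism $G\to\cU\rtimes\gen t$ with $x\mapsto t$,
\[
a_{\phi,j}\mapsto1+\sum_{k<N}y_k^jE_{k,N+1},\qquad
a_{\psi,s}\mapsto1+\sum_{k:\ \psi_k=\psi}u_k^sE_{k,k+1}
\]
for all $\psi$ of type $i+1$, and with all other generators mapping to $1$.
\end{lem}

\begin{proof}
We check \eqref{rel}. Let $a$ be a generator of type $i+1$ and weight $\nu$, with image $1+D$. Then $D^2=0$, because adjacent positions have different families. Conjugation by $t$ multiplies $D$ by $\nu$, so $\bar a\mapsto1+(\nu-1)D$. The commutators in the relation for $a$ map to $1$, because all generators of type $i+2$ do. Hence the relation holds.

Let $\omega\ne\phi$ be a family of type $i$ or $i+2$. Its generators map to $1$, and so do the generators of at least one of $\omega'$ and $\omega''$. Hence its relations hold as well.

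It remains to consider $\phi$. Let $1+Y_l$ be the image of $a_{\phi,l}$, and $1+D_{\psi,s}$ that of $\bar a_{\psi,s}$. Since $Y_l$ is supported in the last column,
\[
[1+D_{\psi,s},1+Y_l]=1+D_{\psi,s}Y_l .
\]
The families $\phi'$ and $\phi''$ occur only at the last two positions, so
\[
[\bar a_{\phi',s},\bar a_{\phi'',l}]\mapsto1+(\lambda-1)^2u_{N-1}^su_N^lE_{N-1,N+1}.
\]
All factors of \eqref{rel} thus lie in the abelian subgroup of $\cU$ given by the last column. The $k$th entry of that column gives the equation which defines $y_k$.
\end{proof}

\begin{thm}[Rigidity]\label{rigid}
Let $X\to Z$ be a map of admissible complexes and $f\colon\pi_1X\to G_g$ a surjection, both preserving $x$. Let $U=\Ker(A(X)\to A(Z))$. If the $\Q[t^{\pm1}]$--module $f_*U\subset V$ is generated by $g$ elements, then it is zero.
\end{thm}

\begin{proof}
Suppose not. Choose $w\in(\pi_1X)'$ whose class lies in $U$ and whose image in $V$ has a nonzero component $w_\phi$. Write $\phi=(i,c/d,h)$ and $\lambda=d/c$. After passing to a power, $w$ is trivial in $H_1(\wt Z;\Z)$. This means that it maps into $(\pi_1Z)''$.

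For each family $\psi$, the projection of $f_*U$ to $V_\psi$ has dimension $\le g$. The elements of $\cO$ orthogonal to this projection form a direct summand $\cO_\psi\subset\cO$ of rank $\ge g+1$. Fix a basis of each $\cO_\psi$. Let $\cE$ consist of the functionals $v\mapsto\gen{u,(f_*v)_\psi}$ on $A(X)$, where $u$ is a basis element of $\cO_\psi$. They vanish on $U$.

Let $\Delta$ be a common annihilator of $X$ and $Z$. Since $c/d$ is an eigenvalue of $t$ on $A(X)$, the polynomial $dt-c$ divides $\Delta$. Take $p$ and $\sigma$ from Lemma~\ref{word}. We may assume that $p>61$, that $p$ exceeds the constant $p_0$ of Lemma~\ref{ext}, and that
\begin{itemize}
\item all the chosen basis elements are units in $\cO/p$;
\item the bilinear form $(u,u')\mapsto\gen{uu',w_\phi}$ is nondegenerate on $\cO/p$.
\end{itemize}
Both conditions hold for all large $p$, since $\cO\otimes\Q$ is a field and $w_\phi\ne0$.

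For $k\le N-2$ let $u_k$ be any basis element of $\cO_{\psi_k}$. The form
\[
(u,u')\mapsto\gen{u_1\cdots u_{N-2}\,uu',w_\phi}
\]
is nondegenerate on the $(2g+1)$--dimensional space $\cO/p$. So it does not vanish on a pair of subspaces of dimension $\ge g+1$. We can therefore choose basis elements $u_{N-1}\in\cO_{\phi'}$ and $u_N\in\cO_{\phi''}$ with
\begin{equation}\label{unit}
\gen{u_1\cdots u_N,w_\phi}\not\equiv0\pmod p .
\end{equation}

By Lemma~\ref{word}(iii), $d\pi_k-c$ is a $p$--adic unit for $2\le k\le N-1$. On the other hand $d\pi_1-c=c(\lambda^n-1)$ is nonzero and divisible by $p$. So Lemma~\ref{rep} applies. It gives a representation in which the image of $G'$ has $p$--integral entries away from the corner, and
\begin{equation}\label{pole}
y_1=\epsilon\,\frac{u_1\cdots u_N}{\lambda^n-1}\qquad\text{with}\quad\epsilon\in\Z_{(p)}^\x .
\end{equation}
Let $\rho$ be its composition with $f$. The superdiagonal of $\rho$ lies in $\cE$.

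The matrices in $\cU$ whose entries away from the corner are $p$--integral form a subgroup. On this subgroup the corner entry defines a homomorphism $\kappa$ to $\Q/\Z_{(p)}$. We compute $\kappa(\rho(w))$ in two ways.

On $G'$ the homomorphism $\kappa$ factors through $H_1(G')$. It sends $a_{\phi,j}$ to $y_1^j$ and the other generators $a_{\psi,s}$ to zero. Since primes other than $p$ act invertibly on $\Q/\Z_{(p)}$, it follows that $\kappa(\rho(w))=\gen{y_1,w_\phi}$. This is nonzero by \eqref{unit} and \eqref{pole}.

The weight $\lambda^{n-1}$ of the whole word is not a root of $\Delta$, by Lemma~\ref{noroot}. So both parts of Lemma~\ref{ext} apply, and $\kappa\circ\wt\rho$ is a homomorphism from $(\pi_1Z)'$ to an abelian group. As $w$ maps into $(\pi_1Z)''$, we get $\kappa(\rho(w))=0$. This is a contradiction.
\end{proof}

\section{Roll spun knots}\label{sec:roll}

In this section $\sigma=(14/13,13/14)$. Thus $\cU$ is the rational Heisenberg group, and $t$ acts trivially on its center. Pick generators $a$ and $a'$ of $G$ with weights $14/13$ and $13/14$, and let $v,v'\colon V\to\Q$ be the corresponding coordinate functionals.

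Let $\Gamma\subset G\x G\x(\cU\rtimes\gen t)$ be the subgroup generated by $x:=(x,x,t)$ and the elements
\[
(y,1,1+v(y)E_{1,2}),\qquad(1,y,1+v'(y)E_{2,3}),\qquad y\in G'.
\]
It is generated by two copies of $G$ which share the element $x$. So $\Gamma$ is finitely generated, it is normally generated by $x$, and $H_1\Gamma\cong\Z$. The commutator of $a$ in the first copy with $a'$ in the second is the central element
\[
z=(1,1,1+E_{1,3})\in\Gamma''.
\]

\begin{lem}\label{classical}
There are a knot $J\subset S^3$, an integer $n\ge1$ and a surjection $\pi_1(S^3-J)\to\Gamma$ which sends the meridian to $x$ and the longitude to $z^n$.
\end{lem}

\begin{proof}
We use the following case of a theorem of Johnson and Livingston \cite{JL}. Let $\Gamma$ be finitely generated and normally generated by $x$, with $H_1\Gamma\cong\Z$. An element $y\in\Gamma''$ which commutes with $x$ is the image of the longitude under such a surjection if the Pontryagin product $\gen{x,y}\in H_2\Gamma$ vanishes. (Their remaining condition takes values in a quotient of $H_3(\Gamma/\Gamma')=0$.) Since $\gen{x,z^n}=n\gen{x,z}$, it suffices to show that $\gen{x,z}$ is rationally trivial.

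The first two coordinates map $\Gamma$ onto $P:=(G'\x G')\rtimes\gen x$. The kernel is a central subgroup of rank one which contains $z$. Let $e\in H^2(P;\Q)$ be the class of this extension. It restricts to $\pm v\x v'$ on $G'\x G'$.

The class $[a]\x[a']\in H_2(G'\x G';\Q)$ is $t$--invariant, and $e$ is nonzero on it. By the Wang sequence it comes from a class $\eta\in H_3(P;\Q)$, and then $e\cap\eta\ne0$ in $H_1(P;\Q)\cong\Q$. In the rational homology spectral sequence of the extension, this says that $d^2\colon E^2_{3,0}\to E^2_{1,1}$ is onto. As $E^2_{0,2}=0$, the map $H_2(\Gamma;\Q)\to H_2(P;\Q)$ is injective. It sends $\gen{x,z}$ to zero.
\end{proof}

We define $K_g$ to be the roll spin of $J$, in the sense of Fox \cite{Fo} and Litherland \cite{Li}. Let $X_J$ be the exterior of $J$, and let $\ell$ be the longitude. Let $\theta$ be the diffeomorphism of $X_J$ which makes one full twist in the direction of $\ell$ in a collar of $\dd X_J$. It extends by the identity to the ball containing the knotted arc of $J$, and spinning this arc with monodromy $\theta$ gives a smooth $2$--knot in $S^4$. Its exterior is
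\[
X=(X_J\x_\theta S^1)\cup(T\x D^2),
\]
where $T\subset\dd X_J$ is an annular neighborhood of a meridian.

Since $\theta$ acts on $\pi_1X_J$ as conjugation by $\ell^{\pm1}$, the group $\pi_1X$ is obtained from $\pi_1X_J$ by making $\ell$ central. Lemma~\ref{classical} therefore gives a surjection $\pi_1X\to\Gamma$. Its three coordinates are two surjections $f_1,f_2\colon\pi_1X\to G$ and a $\sigma$--representation $\rho$.

\begin{lem}\label{dies}
Let $W$ be the exterior of a concordance from $K_g$ to the unknot, and let $U=\Ker(A(X)\to A(W))$. Then $f_{1*}U\ne0$ or $f_{2*}U\ne0$.
\end{lem}

\begin{proof}
Otherwise the superdiagonal $(v\circ f_{1*},\,v'\circ f_{2*})$ of $\rho$ vanishes on $U$. The word $\sigma$ has weight $1$, which is not a root of any annihilator. By Lemma~\ref{ext}(i), $\rho$ extends to $\wt\rho\colon\pi_1\wt W\to\cU$.

Choose a Seifert surface $\Sigma$ of $J$ which is a product in the collar. Then $\theta$ acts on $\Sigma$ as a Dehn twist along the boundary. The closed $3$--manifold
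\[
Y=(\Sigma\x_\theta S^1)\cup(\dd\Sigma\x D^2)
\]
is a circle bundle of Euler number $\pm1$ over the closed surface $\widehat\Sigma$, and its fibre represents $\ell^{\pm1}$. Punctured, it is a Seifert hypersurface of $K_g$. We cap it off by a parallel copy of the concordance and a ball bounded by the unknot. This embeds $Y$ in $\dd W$, dual to the generator of $H^1$.

Consecutive lifts of $Y$ to $\wt W$ cobound a copy of $\dd W$ cut along $Y$. So the class $[Y]\in H_3(\wt W;\Q)$ is $t$--invariant. But $W$ is a homology circle, so $t-1$ is injective on $H_3(\wt W;\Q)$. Hence $[Y]=0$, and its image in $H_3(\cU;\Q)$ vanishes.

On the other hand $\rho(\ell)=1+nE_{1,3}$. So $\rho$ maps the central extension $\Z\to\pi_1Y\to\pi_1\widehat\Sigma$ to the central extension $\Q\to\cU\to\Q^2$, by multiplication with $n$ on the kernels. Write $\ell=\prod[a_i,b_i]$ in $\pi_1\Sigma$. Comparing corner entries shows that $[\widehat\Sigma]$ maps to $\pm n$ times the standard generator of $H_2(\Q^2;\Q)=\Lambda^2\Q^2$. For both extensions, the rational $H_3$ is naturally the tensor product of $H_2$ of the quotient with $H_1$ of the kernel. Thus $[Y]$ maps to $\pm n^2\ne0$ in $H_3(\cU;\Q)\cong\Q$, a contradiction.
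\end{proof}

\section{Small span implies slow growth}\label{sec:morse}

Let $C\subset S^4\x I$ be a concordance starting at a $2$--knot with exterior $X$. For a regular value $s$, let $C_s=C\cap(S^4\x[0,s])$, and let $W_s$ be its exterior in $S^4\x[0,s]$. Passing a critical point of index $i$ attaches an $(i+1)$--handle to $W_s$, see \cite{Go}. By excision and the Thom isomorphism,
\[
H_1W_s\cong H_0C_s\quad\text{and}\quad H_2W_s\cong H_1C_s .
\]

After capping off its lower end, $C_s$ is a compact submanifold of $S^3$ bounded by the level at height $s$. So $H_1C_s$ is free, and its rank is the total genus of that level. In particular a critical point of index $1$ is a tube if and only if it does not join two components of $C_s$. This also gives the formula for the genus stated in the introduction.

Put $\Lambda=\Q[t^{\pm1}]$, let all meridians act by $t$, and define
\[
U_s:=\Ker\big(A(X)\to H_1(W_s;\Lambda)\big).
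\]

\begin{lem}\label{growth}
Let $s<s'$ be spherical levels with $k$ tubes between them.
\begin{itemize}
\item[\rm(i)] There is an admissible complex $Z_s\supset X$ with $U_s=\Ker(A(X)\to A(Z_s))$.
\item[\rm(ii)] The $\Lambda$--module $U_{s'}/U_s$ is generated by $k$ elements.
\end{itemize}
\end{lem}

\begin{proof}
Let $C_s$ have $c$ components. Then $H_2W_s=0$, and $H_1W_s$ is free on one meridian for each component. Attach $c-1$ two-cells which identify the other meridians with $x$. The result $Z_s$ is admissible. Since $H_2(Z_s;\Lambda)$ is torsion, the sequence
\[
0\to\Lambda^{c-1}\to H_1(W_s;\Lambda)\to A(Z_s)\to0
\]
is exact. The image of $A(X)$ is torsion, so it meets $\Lambda^{c-1}$ trivially. This proves (i), and it shows that $H_1(W_s;\Lambda)$ has rank $c-1$.

Now attach the handles between $s$ and $s'$ one at a time. A $1$--handle adds a free summand to $H_1(\,\cdot\,;\Lambda)$, and handles of index $3$ and $4$ have no effect on it. A $2$--handle kills the submodule generated by its attaching circle. If this class is not torsion, the rank drops by one and the kernel $U$ is unchanged. If it is torsion, the rank is unchanged and $U$ grows by a submodule of a cyclic module, which is again cyclic.

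Suppose there are $m_0$ critical points of index $0$ and $m_1$ of index $1$ between $s$ and $s'$. The number of components changes by $m_0-(m_1-k)$. Both levels are spherical, so the rank changes by the same amount. Hence exactly $m_1-k$ of the $2$--handles lower the rank, and exactly $k$ are attached along torsion classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{span}]
Suppose that $C$ is a concordance from $K_g$ to the unknot, with spherical levels $0=s_0<\dots<s_m=1$ and at most $g$ tubes between consecutive ones. Let $f$ be $f_1$ or $f_2$. We claim that $f_*U_{s_i}=0$ for all $i$.

This is clear for $i=0$. If it holds for $i$, then $f_*U_{s_{i+1}}$ is a quotient of $U_{s_{i+1}}/U_{s_i}$. By Lemma~\ref{growth}(ii) it is generated by $g$ elements. By Lemma~\ref{growth}(i) and Theorem~\ref{rigid} it is zero. For $i=m$ the claim contradicts Lemma~\ref{dies}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
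A composition of concordances of genus $\le g$ has span $\le g$. So $K_g$ is not $g$--equivalent to the unknot.

Put $g_1=g$. By Kervaire's theorem we can inductively choose $g_{i+1}>g_i$ such that $K_{g_i}$ has a concordance to the unknot of genus $\le g_{i+1}$. If $K_{g_i}$ and $K_{g_j}$ were $g$--equivalent for some $i<j$, then $K_{g_j}$ would be $g_j$--equivalent to the unknot. Hence the knots $K_{g_i}$ lie in distinct classes.
\end{proof}

\begin{rem}
The detour around a square in Lemma~\ref{word} cannot be omitted. Take $\lambda=14/13$ and
\[
\Delta=(13t^2-14)(13t^3-14)(t^2-t+1).
\]
If the order of $\lambda$ modulo $p$ is prime to $2$ or to $3$, then one of the first two factors has a root in $\gen\lambda$. Otherwise the third factor has one. Since $\Delta(1)=1$, this is the Alexander polynomial of a ribbon $2$--knot, and it can be introduced by a concordance of genus zero. So words in a single letter would not suffice.
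\end{rem}

\begin{rem}\label{limit}
Theorem~\ref{rigid} is applied only at spherical levels. At a level of total genus $k>0$ the group $H_2W_s$ has rank $k$, and then every subword in Lemma~\ref{ext} may carry an obstruction. For this reason the argument says nothing about a concordance whose levels keep small but positive genus through a long sequence of tubes. Whether the total genus of the levels can be bounded by a universal constant remains open, as does the corresponding question for Melvin's $n$--concordance.
\end{rem}

\end{document}
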